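\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ls}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\vk}{\varkappa}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sd}{\mathsf{d}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title[Sharp error bound for the BBM regularization]{The sharp error bound for the Benjamin--Bona--Mahony regularization of the Korteweg--de Vries equation in the energy class}
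\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hong, Jang and Yang proved that energy class solutions of the rescaled Benjamin--Bona--Mahony equation (BBM) and of the Korteweg--de Vries equation (KdV) with the same data differ by $O(\ep^{2/5}e^{K|t|})$ in $L^2(\R)$. Under the same hypotheses, we replace this bound by $O(\ep^{2/5}\la t\ra^{1/5})$, and we prove a matching lower bound for $1\le t\le\ep^{-2}$. The interval of validity is thus extended from $|t|\ll\log(1/\ep)$ to $|t|=o(\ep^{-2})$, which is optimal. No smallness, decay or spectral assumption is made.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Benjamin, Bona and Mahony \cite{BBM} proposed their equation as a substitute for the KdV in the description of long water waves. In long-wave variables on the real line, the two models read
\begin{align}
(1-\ep^2\pa_x^2)\pa_tu_\ep+\pa_x^3u_\ep+\pa_x(u_\ep^2)&=0,\label{BBM}\\
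\pa_tw+\pa_x^3w+\pa_x(w^2)&=0,\label{KdV}
\end{align}
where $\ep^2\in(0,1]$ is the ratio of amplitude to depth and the unknowns are real. The basic question is how accurately, and for how long, one model can stand in for the other.

Bona, Pritchard and Scott \cite{BPS} obtained an $O(\ep^2)$ error on bounded time intervals for regular data. Hong, Jang and Yang \cite{HJY} proved the local-in-time rate $\ep^{2s/5}$ for data in $H^s$, $1\le s\le5$. For data of $H^1$ norm at most $R$, they iterated the local estimate to get
\begin{equation}\label{old}
\|u_\ep(t)-w(t)\|_{L^2}\ls_R\big(\|u_{\ep,0}-w_0\|_{L^2}+\ep^{\frac25}\big)e^{K|t|}.
\end{equation}
This justifies the approximation for $|t|\ll\log(1/\ep)$. Global estimates at low regularity have since been obtained for the Boussinesq equation \cite{HJ1} and for the Fermi--Pasta--Ulam system \cite{HJ2,KL}. They also rest on iterating a local estimate, which produces an exponential factor.

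\subsection{Main results}
Our first theorem removes the exponential factor from \eqref{old}.

\begin{theorem}[Global-in-time error bound]\label{thm1}
Let $\ep\in(0,1]$ and $\|u_{\ep,0}\|_{H^1},\|w_0\|_{H^1}\le R$. Let $u_\ep,w\in C(\R;H^1)$ be the solutions to \eqref{BBM} and \eqref{KdV} with these data. Then, for all $t\in\R$,
$$\|u_\ep(t)-w(t)\|_{L^2}\ls_R\big(\ep^2\la t\ra\big)^{\frac15}+\big(\la t\ra\|u_{\ep,0}-w_0\|_{H^{-1}}\big)^{\frac14}.$$
\end{theorem}

Our second theorem, with $s=1$, shows that the first term is sharp in $\ep$ and $t$ simultaneously.

\begin{theorem}[Optimality]\label{thm2}
Let $s\ge1$, $R>0$, $\ep\in(0,1]$ and $1\le t\le\ep^{-2}$. There is a Schwartz datum $u_{\ep,0}=w_0$ with $\|w_0\|_{H^s}\le R$ such that
$$\|u_\ep(t)-w(t)\|_{L^2}\gtrsim_s R\,(\ep^2t)^{\frac s5}.$$
\end{theorem}

\begin{remark}
$(i)$ For equal data, the largest error on a ball of $H^1$ is comparable to $(\ep^2t)^{1/5}$ for $1\le t\le\ep^{-2}$. It tends to zero on $[-T_\ep,T_\ep]$ if and only if $\ep^2T_\ep\to0$. Additional smoothness does not lengthen this interval.\\
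$(ii)$ Theorem \ref{thm1} implies \eqref{old}: apply it with equal data, and then use the usual exponential Lipschitz bound for the KdV in $L^2$.\\
$(iii)$ Data in $H^s$, $1<s\le5$, are covered up to the optimal time. We do not prove the faster rate $(\ep^2t)^{s/5}$ for them on this time scale, and we do not treat $s<1$.
\end{remark}

\begin{remark}[Reformulation in the original variables]
Let $U$ solve $U_t+U_x+(U^2)_x-U_{xxt}=0$ with datum $\ep^2w_0(\ep x)$, where $\|w_0\|_{H^1}\le R$. Then
$$\big\|U(t)-\ep^2w\big(\ep^3t,\ep(\cdot-t)\big)\big\|_{L^2}\ls_R\ep^{\frac32}\big(\ep^2+\ep^5|t|\big)^{\frac15}.$$
The solutions have size $\ep^{3/2}$. So the relative error is small for $|t|=o(\ep^{-5})$, compared with $|t|\ll\ep^{-3}\log(1/\ep)$ in \cite{HJY}.
\end{remark}

\subsection{Ideas of the proof}
We place an integrable equation between the two models, namely the $H_\kappa$ flow of Killip and Vi\c{s}an \cite{KV}, who suggested using it as a leading approximation for KdV-like equations. For $\kappa=\frac1{2\ep}$ it has the same linear part as \eqref{BBM}. It commutes with the KdV, and so its distance from the KdV is easy to estimate. We also take from \cite{KV} the use of the reciprocal of the diagonal Green's function as an unknown.

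The main step is to show that the linearization of the $H_\kappa$ flow grows at most linearly in time, with a constant controlled by the $H^1$ norm. We represent the propagator by products of eigenfunctions, as is classical \cite{Sachs}. The $H^1$ norm gives no control on the regularity of the scattering data, so stationary phase is not available. We use instead that the kernel is built from two holomorphic functions $G_\pm$ whose product is under control. Off the real axis, one of them is therefore of moderate size. An estimate of harmonic measure \cite{Tsuji} carries this alternative to the spectrum.

It remains to transform the BBM into the $H_\kappa$ flow with an error $O(\ep^4)$. Formally this is Kodama's normal form \cite{Kodama}; see also \cite{DGH}. That transformation loses derivatives and contains $\pa_x^{-1}u$, which is not controlled by the energy. We realize the nonlocal term as a change of the space variable, and we solve the quadratic homological equation with the exact BBM symbol. The error then accumulates to $O(\ep^4t^2)$ in a weak norm, which is small for $t=o(\ep^{-2})$.

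\subsection{Organization of the paper}
Section \ref{sec2} collects facts on the Green's function and the $H_\kappa$ flow. Section \ref{sec3} proves the bound for the linearized flow, and Section \ref{sec4} constructs the normal form. The theorems are proved in Section \ref{sec5}. Appendix \ref{app} contains a computation needed in Section \ref{sec4}.

\subsection{Notations}
Implicit constants never depend on $\ep$ or on time. We write $\la x\ra=(1+x^2)^{1/2}$, and primes on functions of $(t,x)$ denote $\pa_x$. The uncentered Hardy--Littlewood maximal function of $q$ is $q^*$. For a kernel, $\|\cdot\|_{\rm op}$ is its operator norm on $L^2(\R)$. A \emph{bump} on an interval of radius $r$ is a smooth function supported there whose $n$-th derivative is $O_n(r^{-n})$ for every $n\geq0$. A \emph{Herglotz function} is a holomorphic self-map of the upper half-plane, extended to the lower half-plane by conjugation.

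If $F$ is holomorphic off $\R$ and grows at most like a power of $1/|\im z|$, its jump is the distribution $[F]=\frac1{2\pi i}(F(\cdot+i0)-F(\cdot-i0))$. Thus the jump of $\int\frac{d\mu(\lambda)}{\lambda-z}$ is $\mu$. For an almost analytic extension $\tilde\chi$ of a bump $\chi$, Stokes' theorem gives
\begin{equation}\label{HS}
\la[F],\chi\ra=\frac1\pi\iint_{\mathbb C}F\,\bar\pa\tilde\chi.
\end{equation}

\section{Preliminaries}\label{sec2}

\subsection{Reductions}
After multiplying the unknowns by $-\frac13$, the equations become
\begin{equation}\label{eqs}
u_t=(1-\ep^2\pa_x^2)^{-1}(-u'''+6uu'),\qquad w_t=-w'''+6ww'.
\end{equation}
Both are globally well-posed in $H^1$ \cite{BBM,KPV} and preserve the Schwartz class. The quantities $\int u^2+\ep^2u'^2$ and $\int\frac12u'^2+u^3$ are conserved, with $\ep=0$ for the KdV. By the Gagliardo--Nirenberg inequality, they bound the $H^1$ norms by $C(R+R^{5/3})$ for all time.

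Fix a small absolute constant $\delta>0$. The scaling $u\mapsto\lambda^{-2}u(\lambda^{-3}t,\lambda^{-1}x)$ changes $\ep$ to $\lambda\ep$, and it reduces Theorem \ref{thm1} to $R\le\delta$. We may also assume $\ep\le\delta$, since otherwise the theorem follows from the conservation laws. By continuous dependence, we may take Schwartz data. We call a function \emph{small} if it is real, Schwartz, and of $H^1$ norm $O(\delta)$.

\subsection{The diagonal Green's function}
Let $q$ be small. The spectrum of $-\pa_x^2+q$ lies in $[-\frac1{100},\infty)$. For $z$ outside it, let $\psi_\pm$ be solutions of $\psi''=(q-z)\psi$ decaying at $\pm\infty$, and put
$$\mathcal W=\psi_+\psi_-'-\psi_+'\psi_-,\qquad m_\pm=\frac{\psi_\pm'}{\psi_\pm},\qquad g=\frac{\psi_+\psi_-}{\mathcal W}=\frac1{m_--m_+}.$$
Then $g$ is the diagonal of the Green's function $G$, and $g$ and $\pm m_\pm$ are Herglotz functions of $z$. The operator
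$$\cD_z=-\pa_x^3+4(q-z)\pa_x+2q'$$
annihilates products of two solutions, and
\begin{equation}\label{Green}
\Psi\cD_zf+f\cD_z\Psi=\pa_x\cB_z(\Psi,f),\qquad \cB_z(\Psi,f)=-\Psi f''+\Psi'f'-\Psi''f+4(q-z)\Psi f.
\end{equation}
The derivative of $g$ with respect to $q$ is the symmetric operator $dg[v]=-\int G(\cdot,x')^2v(x')dx'$. It satisfies (see also \cite{KV})
\begin{equation}\label{dg}
dg[\cD_zf]=2(fg'-f'g),\qquad \cD_z\,dg[v]=-2(vg^2)'/g.
\end{equation}
The first identity follows from \eqref{Green}, and the second by differentiating $\cD_zg=0$ in $q$.

For $\vk\ge1$, let $\gamma_\vk$ be $g$ at $z=-\vk^2$. Write $\gamma_\vk=\varepsilon\mathsf h$, where $\varepsilon=\frac1{2\vk}$ and $\mathsf h=1-2\varepsilon^2p$. The identity $-2gg''+g'^2+4(q-z)g^2=1$ becomes
\begin{equation}\label{Q}
q=\mathcal Q_\varepsilon(p):=\frac{\mathsf h^{-2}-1}{4\varepsilon^2}-\frac{\varepsilon^2p''}{\mathsf h}-\frac{\varepsilon^4p'^2}{\mathsf h^2}.
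\end{equation}
Conversely, if $p\in H^3$, $\mathsf h>0$ and $q=\mathcal Q_\varepsilon(p)$, then $\gamma_\vk=\varepsilon\mathsf h$. Indeed, $\mathsf h^{1/2}\exp(\mp\int^x\frac{\vk}{\mathsf h})$ are then the decaying solutions. Solving \eqref{Q} by contraction in the norm $\|(1-\varepsilon^2\pa_x^2)p\|_{H^1}$ gives $\|p\|_{H^1}+\varepsilon^2\|p''\|_{H^1}\ls\delta$, that is,
\begin{equation}\label{gbound}
\|2\vk\gamma_\vk-1\|_{H^1}\ls\delta\vk^{-2},\qquad\|\gamma_\vk''\|_{H^1}\ls\delta\vk^{-1}.
\end{equation}
Put $\rho[q]=\frac1{2\gamma_1}-1$. For small $q,\tilde q$, formula \eqref{Q} and its linearization yield
\begin{equation}\label{rho}
\|\rho[q]\|_{H^3}\ls\delta,\qquad\|q-\tilde q\|_{L^2}\ls\|\rho[q]-\rho[\tilde q]\|_{H^2},\qquad\|d\gamma_1[v]\|_{H^2}\ls\|v\|_{L^2}.
\end{equation}

\subsection{The $H_\kappa$ flow}
From now on, $\kappa=\frac1{2\ep}$. The $H_\kappa$ flow $\Phi^\kappa_t$ is defined by
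\begin{equation}\label{Hk}
q_t=(4\kappa^2q+16\kappa^5\gamma_\kappa)'=\ep^{-2}(q-p)',\qquad q=\mathcal Q_\ep(p).
\end{equation}
We use the following facts from \cite[Section 3]{KV}. For Schwartz data in a fixed small ball of $H^{-1}$, the flow is global and preserves the Schwartz class. It commutes with the KdV flow $\Phi_t$, and it conserves $\int q$, $\int q^2$ and $\int\frac12q'^2+q^3$. In particular, small data remain small. In a moving frame \eqref{Hk} is an ordinary differential equation in each $H^n$, so the solution depends smoothly on the datum.

Expanding \eqref{Q} and using \eqref{gbound}, we find that the flux in \eqref{Hk} is
\begin{equation}\label{flux}
\ep^{-2}(q-p)=-p''+3p^2+\ep^2\mathcal N,\qquad\|\mathcal N\|_{H^{-1}}+\ep^2\|\mathcal N\|_{L^1}\ls1.
\end{equation}

\begin{lemma}\label{lem:comm}
For small $q_0$, we have $\|\Phi^\kappa_tq_0-\Phi_tq_0\|_{L^2}\ls(\ep^2|t|)^{1/5}$.
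\end{lemma}

\begin{proof}
By \eqref{flux}, $\|q-p\|_{H^{-1}}\ls\ep^2$. The difference of the two vector fields is
$$\big((q-p)''-3(q+p)(q-p)+\ep^2\mathcal N\big)',$$
which is $O(\ep^2)$ in $H^{-4}$. Since the flows commute, $s\mapsto\Phi^\kappa_s\Phi_{t-s}q_0$ is an integral curve of this difference. Hence $\|\Phi^\kappa_tq_0-\Phi_tq_0\|_{H^{-4}}\ls\ep^2|t|$. Interpolate with the $H^1$ bound.
\end{proof}

For $z\ne-\kappa^2$, equation \eqref{Hk} can be written as $q_t=\frac12\cD_z\mathsf a$. This is the compatibility condition of
\begin{equation}\label{Lax}
\psi''=(q-z)\psi,\qquad\psi_t=\mathsf a\psi'-\tfrac12\mathsf a'\psi,\qquad\text{where }\mathsf a=4\kappa^2-\frac{8\kappa^5\gamma_\kappa}{z+\kappa^2}.
\end{equation}
We normalize $\psi_\pm$ to solve both equations. With $z=k^2$ and $\im k>0$, we take
$$\psi_\pm=e^{\pm i(kx+\omega(k)t)}(1+o(1))\quad\text{as }x\to\pm\infty,\qquad\omega(k)=\frac{4\kappa^2k^3}{k^2+\kappa^2}.$$
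Then $\mathcal W$ does not depend on $(t,x)$.

The linearization of \eqref{Hk} is
\begin{equation}\label{lin}
v_t=(\mathcal Hv)',\qquad\mathcal H=4\kappa^2+16\kappa^5d\gamma_\kappa,
\end{equation}
and we consider its Schwartz solutions. An \emph{adjoint solution} is a solution of $f_t=\mathcal Hf'$ with $f'$ Schwartz. Equivalently, $f=c+\int_{-\infty}^xv$, where $c$ is a constant and $v$ solves \eqref{lin}. The limits $f(\pm\infty)$ do not depend on time.

\begin{lemma}\label{lem:lin}
Let $f$ be an adjoint solution and let $v$ solve \eqref{lin}. Then $\int fv$ is constant in time, and $\cD_zf$ solves \eqref{lin}. If $\Psi$ is a product of two solutions of \eqref{Lax} and has polynomial growth in $x$, locally uniformly in $t$, then $\int\Psi v$ is also constant.
\end{lemma}

\begin{proof}
The first claim holds because $\mathcal H$ is symmetric. For the second it suffices to take $z=-\kappa^2$, since $f'$ solves \eqref{lin}. By \eqref{dg}, both $(\cD_zf)_t$ and $(\mathcal H\cD_zf)'$ then equal $4\kappa^2(\cD_zf)'+32\kappa^5(\gamma_\kappa''f-\gamma_\kappa f'')$. For the third, put $\dot{\mathsf a}=d\mathsf a[v]$, which is Schwartz. Then $\Psi_t=\mathsf a\Psi'-\mathsf a'\Psi$ and $v_t=\frac12\cD_z\dot{\mathsf a}+2v\mathsf a'+v'\mathsf a$. Hence $(\Psi v)_t=(\mathsf a\Psi v+\frac12\cB_z(\Psi,\dot{\mathsf a}))'$.
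\end{proof}

\section{Linear growth for the linearized $H_\kappa$ flow}\label{sec3}

The goal of this section is the following estimate, which is uniform in $\kappa$.

\begin{proposition}[Linear-in-time bound]\label{prop:lin}
Let $q$ be a small solution of \eqref{Hk} and let $f$ be an adjoint solution. Let $t_1,t_2\in\R$, $T=\max\{1,|t_1-t_2|\}$, $\vk\ge1$ and $\phi=f(t_2)$. Suppose that, at time $t_2$,
$$V:=\cD_{-\vk^2}\phi=V_1'+qV_2$$
with $V_1,V_2$ Schwartz. Then, for $i=0,1$,
$$\|f(t_1)-\phi\|_{H^i}\ls T\vk^{i-\frac32}\big(\|V\|_{L^2}+\|V_1\|_{L^2}+\|V_2\|_{L^2}\big)+\vk^{-2}\big(\|\phi\|_{L^\infty}+\|\phi'\|_{H^2}\big).$$
\end{proposition}

\subsection{Reduction to kernel estimates}
For two points $P_l=(t_l,x_l)$, $l=1,2$, put
$$G_\pm=\frac{\psi_\pm(P_1)\psi_\mp(P_2)}{\mathcal W},\qquad E=G_+-G_-,\qquad g_l=g(P_l).$$
Then $G_+G_-=g_1g_2$. Let $\Theta(P,z)$ be the row vector of fundamental solutions of \eqref{Lax}, normalized at a base point. It is holomorphic for $z\ne-\kappa^2$ and real for real $z$. Hence so is $E$. Moreover,
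$$G_\pm=\Theta(P_1)\,\mathbb M\,\Theta(P_2)^{\mathsf T}\pm\tfrac12E,\qquad
\mathbb M=g\begin{pmatrix}1&\frac{m_++m_-}2\\ \frac{m_++m_-}2&m_+m_-\end{pmatrix},$$
where $\mathbb M$ is the Weyl matrix at the base point. It is a matrix Herglotz function, and its jump $\Sigma\ge0$ is the spectral measure. Therefore $G_+$ and $G_-$ have the same jump $d\mu=\Theta(P_1)\,d\Sigma\,\Theta(P_2)^{\mathsf T}$. With $\mu_l=[g_l]$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
|\mu|(S)^2\le\mu_1(S)\mu_2(S)\qquad\text{for bounded Borel sets }S.
\end{equation}
Define kernels in $(x_1,x_2)$ by
\begin{gather*}
\cK[h]=\int hE\,d\mu,\qquad\cC[h]=\la[g_1g_2],h\ra,\\
\tilde\cK^{i,j}[h]=\pa_{x_1}^i\pa_{x_2}^j\cK[h]+\sgn(x_1-x_2)\,\pa_{x_1}^i\pa_{x_2}^j\cC[h].
\end{gather*}

Take $h(\lambda)=(\lambda+\vk^2)^{-1}$. For large $\lambda$, both $E\,d\mu$ and $[g_1g_2]$ have densities $O(\lambda^{-1})$ uniformly in $x_1,x_2$, and $\pa_{x_1}$ costs $\lambda^{1/2}$. The constants here depend on $q$ and serve only to ensure convergence. By Cauchy's formula, $\cC[h]=\gamma_\vk(P_1)\gamma_\vk(P_2)$. If $t_1=t_2$, then $EG=\sgn(x_1-x_2)(G^2-g_1g_2)$ is $O(|z|^{-1})$ at infinity and has jump $E\,d\mu$. So in this case $\cK[h]$ is the value of $EG$ at $z=-\vk^2$.

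As a function of $P_2$, the density of $E\,d\mu$ with respect to $\operatorname{tr}\Sigma$ is a product of two solutions of \eqref{Lax}. It has polynomial growth, locally uniformly in $\lambda$. Indeed, solutions grow at most linearly for $\lambda\ge0$, and at a negative eigenvalue one factor is an eigenfunction. By Lemma \ref{lem:lin}, the integral
$$\int\cK[h](P_1,P_2)\,(\cD_{-\vk^2}f)(P_2)\,dx_2$$
is therefore independent of $t_2$. We evaluate it at $t_2=t_1$, using \eqref{Green} on each side of $x_1$. Since $E=0$ and $\pa_{x_2}E=1$ on the diagonal, the result is
$$-2f(P_1)+2\vk\gamma_\vk(P_1)\big(f(+\infty)+f(-\infty)\big).$$
The integral of $\sgn(x_1-x_2)\cC[h]V$ is also computed by \eqref{Green}. The terms at infinity cancel, and we obtain
\begin{equation}\label{formula}
f(t_1)=\gamma_\vk(t_1)\,\cB_{-\vk^2}\big(\gamma_\vk(t_2),\phi\big)-\frac12\int\tilde\cK^{0,0}[h]\,V(x_2)\,dx_2,
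\end{equation}
where $\cB$ is formed with $q(t_2)$. By \eqref{gbound}, the first term differs from $\phi$ in $H^1$ by at most $C\vk^{-2}(\|\phi\|_{L^\infty}+\|\phi'\|_{H^2})$. The derivative of the integral is $\int\tilde\cK^{1,0}[h]V\,dx_2+O(\vk^{-2}|V|)$.

We will split $h=h_{\rm lo}+\sum_{K>1}h_K$ on the spectrum. Here $K$ is dyadic, $h_K$ is supported where $\lambda\sim K^2$, and $\vk^2h_{\rm lo}$ is a bump of unit scale. For $h_{\rm lo}$ we insert $V=V_1'+qV_2$ and integrate by parts. This leaves a diagonal term of size $O(\vk^{-2}|V_1|)$, by \eqref{HS} and the bound $|g|+|g'|\ls|\im z|^{-1}$ for bounded $z$ (see \eqref{gc} below). Thus Proposition \ref{prop:lin} follows from
\begin{align}
\|\tilde\cK^{i,1}[h_{\rm lo}]\|_{\rm op}+\|\tilde\cK^{i,0}[h_{\rm lo}]\,q(P_2)\|_{\rm op}&\ls T\vk^{-2},\label{low}\\
\|\tilde\cK^{i,0}[h_K]\|_{\rm op}&\ls\frac{TK^{i+1/2}}{K^2+\vk^2}.\label{high}
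\end{align}

\subsection{Bounds for the decaying solutions}
The next lemma uses only the $L^2$ norm and the maximal function of $q$. Its proof is in the spirit of the identities of Kotani \cite{Kotani} and the sum rule argument of Deift and Killip \cite{DK}.

\begin{lemma}\label{lem:Weyl}
Let $z=k^2$, where $k=\alpha+i\beta$ and $\alpha,\beta>0$. Then
\begin{equation}\label{logpsi}
\log|\psi_\pm|=\mp\im\big(kx+\omega(k)t\big)\pm\frac\beta{2|k|^2}\int_x^{\pm\infty}q+O\Big(1+\frac1{\alpha^2\beta}\Big).
\end{equation}
If $\im z\ge2q^*(x)$, then the hyperbolic distance from $\pm m_\pm(x)$ to $ik$ is $O(q^*(x)/\im z)$.
\end{lemma}

\begin{proof}
By reflection, it suffices to treat $m=m_+$. Put
$$X=X_1+iX_2=\frac{m-ik}{\im m},\qquad H=\frac{|m-ik|^2}{\im m}.$$
The Riccati equation $m'=q-k^2-m^2$ gives
\begin{align}
H'&=2qX_1+2\beta H+2\alpha\beta|X|^2,\label{R1}\\
(\alpha X_1+\beta X_2)'&=q+2|k|^2X_2-qX_2+\alpha H-2\alpha\beta X_1X_2-2\beta^2X_2^2,\label{R2}\\
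\re(m-ik)&=\beta X_2-\tfrac12(\log\im m)'.\label{R3}
\end{align}
We integrate these identities over $(x,\infty)$. Since $\|q\|_{L^2}\le1$, the first one yields
$$\|X\|_{L^2}+H(x)+\beta\int H\ls(\alpha\beta)^{-1}.$$
Let $D$ be the hyperbolic distance from $m$ to $ik$. Then $H=2\alpha(\cosh D-1)$, $|X|\le e^D$, $|X_1|\le\sinh D$ and $|\log(\im m/\alpha)|\le D$. In particular, $e^D\ls1+\alpha^{-2}\beta^{-1}$. Now \eqref{R2} gives
$$-\beta\int_x^\infty X_2=\frac\beta{2|k|^2}\int_x^\infty q+O(1+\alpha^{-2}\beta^{-1}),$$
and \eqref{logpsi} follows from \eqref{R3}.

Where $D>0$, \eqref{R1} implies $D'\ge2\beta\tanh(D/2)-|q|/\alpha$. If $D(x)>0$, integrate this from $x$ to the first point on the right where $D=D(x)/2$. We get $\tanh(D(x)/4)\le q^*(x)/\im z$, which proves the last claim.
\end{proof}

\subsection{A lemma from function theory}
We use two classical facts about continuous subharmonic functions $U\ge0$. First, the supremum of $U$ on a disc is controlled by its $L^{1/4}$ mean on the doubled disc. Hence
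\begin{equation}\label{sub}
U\le|\im z|^{-2}\ \text{ for }|z|<5\quad\Longrightarrow\quad U\ls1\ \text{ for }|z|\le4.
\end{equation}
Second, Tsuji's estimate of harmonic measure \cite[Theorem III.67]{Tsuji} gives, for $\eta<\frac14$,
\begin{equation}\label{Tsuji}
\max_{|z-z_0|\le\eta}U\ls\exp\Big(-\pi\int_{2\eta}^{1/2}\frac{ds}{s\,\theta(s)}\Big)\max_{|z-z_0|\le1}U.
\end{equation}
Here $\theta(s)$ is the angular measure of $\{U>0\}$ on the circle $|z-z_0|=s$, with $\theta(s)=\infty$ if $U>0$ on the whole circle.

\begin{lemma}\label{lem:local}
Write $y=|\im z|$ and $I=[-5,5]$. Let $g_1,g_2$ be Herglotz functions with jumps $\mu_1,\mu_2$, and let $\mu$ be a real measure satisfying \eqref{CS}. Let $G_\pm$ be holomorphic in $\{|z|<10\}\setminus\R$, with $G_+G_-=g_1g_2$. Assume that
$$R_\pm=G_\pm-\Gamma,\qquad\text{where }\Gamma(z)=\int_I\frac{d\mu(\lambda)}{\lambda-z},$$
extend holomorphically to $|z|<5$, and put $E=R_+-R_-$. Assume also that, for some $a_l,b_l,A\ge0$, $B\ge1$ and $\sigma=\pm1$,
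$$|g_l|\le a_l+\frac{b_l}y,\qquad\sigma\log\Big|\frac{G_+}{G_-}\Big|\le-Ay+\frac B{y^2},\qquad\Big|\log\Big|\frac{G_+}{G_-}\Big|\Big|\ls\frac{A+B}{y^2}$$
for $|z|<10$. Then, for every bump $\chi$ on $[-1,1]$,
$$\Big|\int\chi E\,d\mu+\sigma\la[g_1g_2],\chi\ra\Big|\ls\Big(1+\frac AB\Big)^{-3}\Omega_1\Omega_2,$$
where $\Omega_l^2=(a_l+b_l)^2+(B^{1/2}a_l+Bb_l)\,\mu_l(I)$.
\end{lemma}

\begin{proof}
By symmetry we take $\sigma=1$. Put $L=1+A/B$ and $n_l=a_l+b_l$. From $G_\pm^2=g_1g_2\pm EG_\pm$ we get, on $(-5,5)$,
\begin{equation}\label{jumps}
\pm E\mu=[G_\pm^2]-[g_1g_2]=2R_\pm\mu+[\Gamma^2]-[g_1g_2].
\end{equation}
The Herglotz property gives $\mu_l(S)\ls a_l|S|+b_l$ for intervals $S\subset I$. Hence, for $0<\eta\le L^{-1/3}$,
\begin{equation}\label{Ml}
\sup_{\lambda\in\R}\int_I\frac{d\mu_l(\lambda')}{|\lambda-\lambda'|+\eta}\ls M_l:=a_l\log\frac2\eta+\frac{b_l}\eta.
\end{equation}
Let $M=(M_1M_2)^{1/2}$. By \eqref{CS}, \eqref{Ml} also holds for $|\mu|$, with bound $M$. For $y\ge\eta$ we therefore have $|\Gamma|+\min|G_\pm|\le C_0M$. Consider the subharmonic functions
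$$U_\pm=\log^+\frac{|R_\pm|}{C_0M}.$$
They satisfy $U_+U_-=0$ for $y\ge\eta$. The hypotheses give $U_\pm\ls BLy^{-2}$, so \eqref{sub} applies. If $L\ge2$, then $|G_+|\le|G_-|$, and thus $U_+=0$, for $y\ge2L^{-1/3}$. Using \eqref{Tsuji} at real centers, we obtain
\begin{equation}\label{Usup}
U_-\ls BL,\qquad U_+\ls BLe^{-cL^{1/3}}\qquad\text{for }|z|\le3.
\end{equation}

\emph{Case 1: $L^{12}>B$.} Take $\eta=1/L$. Then $U_+\ls1$, and so $|G_+|^2\ls L^2n_1n_2y^{-2}$ for $|z|\le3$. If $L$ is large and $y\ge L^{-1/4}$, the hypotheses give $|G_+|^2\ls e^{-cL^{1/2}}n_1n_2y^{-2}$. We use \eqref{HS} with $|\bar\pa\tilde\chi|\ls y^{21}$ and get $|\la[G_+^2],\chi\ra|\ls L^{-3}n_1n_2$. By \eqref{jumps}, this is the claim.

\emph{Case 2: $L^{12}\le B$.} Take $\eta=L^3/B$. On a circle of radius $s$ with real center, the sets $\{U_\pm>0\}$ overlap in an angle $O(\eta/s)$. The corresponding functions $\theta_\pm$ thus satisfy
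$$\frac\pi{\theta_+(s)}+\frac\pi{\theta_-(s)}\ge2-\frac{C\eta}s.$$
This remains true if one of them is infinite, since the other is then $O(\eta/s)$. For $\lambda\in[-1,1]$, \eqref{Tsuji} and \eqref{Usup} give
$$\max_{|z-\lambda|\le\eta}U_+\cdot\max_{|z-\lambda|\le\eta}U_-\ls\eta^2B^2L^2e^{-cL^{1/3}}\ls1.$$
(For $\eta\ge\frac14$, \eqref{Usup} alone suffices.) So at least one of $R_\pm$ is $O(M)$ on the whole interval $[\lambda-\eta,\lambda+\eta]$.

Write $\chi=\sum\chi_\nu$, where the $\chi_\nu$ are bumps on such intervals with bounded overlap. Choose signs $\sigma_\nu$ so that $|R_{\sigma_\nu}|\ls M$ on the support of $\chi_\nu$, and put $\vartheta=\sum\sigma_\nu\chi_\nu$. By \eqref{jumps},
$$\int\chi E\,d\mu=2\sum_\nu\sigma_\nu\int\chi_\nu R_{\sigma_\nu}d\mu+\la[\Gamma^2]-[g_1g_2],\vartheta\ra.$$
The sum is $O(M|\mu|(I))$. By partial fractions,
$$\la[\Gamma^2],\vartheta\ra=-\iint_{I^2}\frac{\vartheta(\lambda)-\vartheta(\lambda')}{\lambda-\lambda'}\,d\mu(\lambda)\,d\mu(\lambda').$$
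The integrand is $O((|\lambda-\lambda'|+\eta)^{-1})$, so this term is also $O(M|\mu|(I))$. Next, $g_l$ is the Cauchy transform of $\mu_l|_I$ plus a holomorphic function, which is $O(n_l)$ by \eqref{sub}. The product of the two Cauchy transforms contributes $O(\min\{M_1\mu_2(I),M_2\mu_1(I)\})$. The same bounds apply to $\la[g_1g_2],\chi\ra$. Altogether, the quantity to be estimated is
$$\ls\big(M_1\mu_1(I)\,M_2\mu_2(I)\big)^{\frac12}+n_1\mu_2(I)+n_2\mu_1(I).$$
Since $L^3\le B^{1/4}$, we have $M_l\ls L^{-3}(B^{1/2}a_l+Bb_l)$. Since $\mu_l(I)\ls n_l$, we have $\mu_l(I)\ls B^{-1/4}\Omega_l\le L^{-3}\Omega_l$. The claim follows.
\end{proof}

\subsection{The kernel on a spectral window}
Choose a partition of unity on $[-\frac1{100},\infty)$ by bumps $\chi_J$ on intervals $J=[\lambda_J-r,\lambda_J+r]\subset[-\frac12,\infty)$, which we call windows. Each window carries a frequency $K$. There are three types:
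\begin{itemize}
\item[(c)] one central window, with $\lambda_J=0$, $K=T^{-1/6}$ and $r\sim K^2$;
\item[(n)] for each dyadic $K$ with $T^{-1/6}\ls K\le1$, at most $O(1)$ windows with $-\lambda_J\sim K^2$ and $r\sim K^2$;
\item[(p)] for each dyadic $K\gtrsim T^{-1/6}$, $O(K^2/r)$ windows with $r$-separated centers $\lambda_J\sim K^2$, where $r\sim\la K\ra^{1/2}T^{-1/3}$.
\end{itemize}
We obtain them by subdividing a dyadic partition, in such a way that $|\lambda_J|\ge20r$ for types (n) and (p). Put
$$\ell=Tr,\qquad B=C_1Tr^2/K,\qquad q_l^*=q(t_l)^*(x_l),\qquad\Lambda_l=(K^2+q_l^*)^{1/2},$$
with $C_1$ a large constant. For all windows, $Tr^3\gtrsim1$, $\ell\gtrsim T^{2/3}$ and $B\gtrsim T^{1/3}$. Let
$$d_J=x_1-x_2\ \text{ for (c), (n)},\qquad d_J=x_1-x_2+(t_1-t_2)\,\omega'(\sqrt{\lambda_J})\ \text{ for (p)},$$
and let $\sigma_J=\sgn d_J$. Finally, let $I_J=[\lambda_J-5r,\lambda_J+5r]$ and $\nu_l=\Sigma_{11}(I_J)+\Lambda_l^{-2}\Sigma_{22}(I_J)$, where $\Sigma$ is taken with base point $P_l$.

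\begin{lemma}\label{lem:window}
Let $\chi$ be a bump on $J$, let $i,j\in\{0,1\}$, and write $\pa^{i,j}=\pa_{x_1}^i\pa_{x_2}^j$. Then
\begin{align}
|\pa^{i,j}\cK[\chi]+\sigma_J\pa^{i,j}\cC[\chi]|&\ls\la d_J/\ell\ra^{-3}\,r\Lambda_1^{i-1}\Lambda_2^{j-1}W_1W_2,\label{win1}\\
|\pa^{i,j}\cC[\chi]|&\ls r\Lambda_1^{i-1}\Lambda_2^{j-1}\big(1+\tfrac{q_1^*}r\big)\big(1+\tfrac{q_2^*}r\big),\label{win2}
\end{align}
where
$$W_l^2=\begin{cases}(B^{1/2}+Bq_l^*/r)(1+q_l^*/r)&\text{for type (p)},\\(1+q_l^*/r)^2+Br^{-2}\Lambda_l^3\nu_l&\text{for types (c), (n)}.\end{cases}$$
In all cases $W_l^2\ls B(1+q_l^*/r)^2$. For type (p) with $K>1$ we also have
\begin{equation}\label{win3}
|\pa^{i,0}\cC[\chi]|\ls K^{i-2}\big(q_1^*+q_2^*+q_1^*q_2^*/r\big).
\end{equation}
\end{lemma}

\begin{proof}
We apply Lemma \ref{lem:local} in the variable $(z-\lambda_J)/r$. By conjugation symmetry, it suffices to check its hypotheses for $|z-\lambda_J|<10r$ and $y:=\im z/r>0$. There,
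\begin{equation}\label{geom}
ry/K\ls\beta\ls r/K,\qquad\alpha\gtrsim Ky,\qquad|k|^2\gtrsim K^2y.
\end{equation}

\emph{Step 1: the quotient $G_+/G_-$.} By \eqref{geom}, the error in \eqref{logpsi} is $O(1+(Kry^2)^{-1})$, which is $O(Tr^2K^{-1}y^{-2})$. Since $\int q$ is conserved,
$$\log\Big|\frac{G_+}{G_-}\Big|=-2\beta(x_1-x_2)-2(t_1-t_2)\im\omega(k)+\frac{\beta Z}{|k|^2}+O\Big(\frac{Tr^2}{Ky^2}\Big),$$
where $Z=\int_{x_1}^\infty q(t_1)-\int_{x_2}^\infty q(t_2)$. We have $\im\omega(k)=\int_0^\beta\re\omega'(\alpha+is)\,ds$. In the region considered, $|\omega'|\ls K^2$ and $|\omega''|\ls K$ uniformly in $\kappa$. Hence the first two terms equal $-2\beta(d_J+O(\ell))$.

To estimate $Z$, replace the cutoff at $x_2$ by a smooth step of width $T^{2/3}$. This costs $O(T^{1/3})$. By \eqref{flux}, the integral of $q$ against the smooth step has time derivative $O(T^{-2/3})$. Therefore
$$|Z|\ls|x_1-x_2|^{\frac12}+T^{\frac13}\ls|d_J|^{\frac12}+KT^{\frac12}.$$
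Using \eqref{geom} and $K\gtrsim T^{-1/6}$, we get $|Z|/|k|^2\le|d_J|+CT^{2/3}y^{-2}$. Thus
\begin{equation}\label{quot}
\Big|\log\Big|\frac{G_+}{G_-}\Big|+2\beta d_J\Big|\le\beta|d_J|+\frac{CTr^2}{Ky^2}.
\end{equation}
This gives the last two hypotheses of Lemma \ref{lem:local}, with $\sigma=\sigma_J$ and $A\sim r|d_J|/K$. Note that $A/B\sim|d_J|/\ell$.

\emph{Step 2: derivatives.} For real $c_l$ with $|c_l|\le c/\Lambda_l$, where $c$ is small, replace each evaluation $\psi(P_l)$ by $(\psi+c_l\psi')(P_l)$. The relation $G_+G_-=g_1g_2$ and \eqref{CS} persist, with $g_l$ replaced by the Herglotz function
$$g_l^c=(1+c_lm_+)(1+c_lm_-)\,g\big|_{P_l}.$$
The kernels $\cK[\chi]$ and $\cC[\chi]$ become polynomials of degree at most two in each $c_l$. The coefficients of $c_1^ic_2^j$ are $\pa^{i,j}\cK[\chi]$ and $\pa^{i,j}\cC[\chi]$. It therefore suffices to prove \eqref{win1} and \eqref{win2} with $i=j=0$ for the modified kernels.

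Let $z_*=z+2iq_l^*$ for type (p), and $z_*=z+2i\Lambda_l^2$ otherwise. Then $|z_*|\sim\Lambda_l^2$, and Lemma \ref{lem:Weyl} gives $|m_\pm|\ls\Lambda_l$ and $|g|\ls\Lambda_l^{-1}$ at $z_*$. By the Schwarz--Pick lemma, every Herglotz function $F$ obeys $|\log|F(z)/F(z_*)||\le\log(\im z_*/\im z)$. Hence
\begin{equation}\label{gc}
|g_l^c|\ls\frac1{\Lambda_l}\Big(1+\frac{q_l^*}{ry}\Big)\ \text{ for (p)},\qquad|g_l^c|\ls\frac{\Lambda_l}{ry}\ \text{ for (c), (n)}.
\end{equation}
The second bound holds in the same way on any disc $|z|\ls K^2$, with $r=K^2$. For $c_l\ne0$, the functions $1+c_lm_\pm$ are Herglotz up to sign, and they have modulus $\sim1$ at $z_*$. So $|\log|1+c_lm_\pm||\ls\log(2+T/y)$, and \eqref{quot} remains valid after the modification.

Under the rescaling, measures are divided by $r$. The jump of $g_l^c$ has mass $O(\nu_l)$ on $I_J$, and \eqref{gc} gives $\nu_l\ls(r+q_l^*)/\Lambda_l$. Lemma \ref{lem:local} now yields \eqref{win1}, while \eqref{HS} and \eqref{gc} yield \eqref{win2}.

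\emph{Step 3: proof of \eqref{win3}.} Here $\Lambda_l\sim K$, and
$$\Big|g_l-\frac i{2k}\Big|+K^{-1}|g_l'|\ls\frac{q_l^*}{Kry}.$$
This follows from Lemma \ref{lem:Weyl} and $g'=(m_++m_-)g$ if $ry\ge2q_l^*$, and from \eqref{gc} otherwise. Since $(i/2k)^2=-1/(4z)$ has no jump on $J$, \eqref{HS} gives \eqref{win3}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:lin}}
Let $h_{\rm lo}$ be the sum of $h\chi_J$ over the windows with $K\le1$, and let $h_K$ be the sum over the windows of frequency $K>1$. Each $\chi=(K^2+\vk^2)h\chi_J$ is a bump on $J$, and we estimate the kernels for these bumps. Write
\begin{equation}\label{split}
\tilde\cK^{i,j}[\chi]=\big(\pa^{i,j}\cK[\chi]+\sigma_J\pa^{i,j}\cC[\chi]\big)+\big(\sgn(x_1-x_2)-\sigma_J\big)\pa^{i,j}\cC[\chi].
\end{equation}
The second term occurs only for type (p), and only where $|x_1-x_2|\ls K^2T$.

We use $\|q_l^*\|_{L^2}\ls1$ and the following elementary bound, proved by cutting $\R$ into intervals of length $L$:
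\begin{equation}\label{op}
\Big\|\Big\la\frac{x_1-x_2-x_0}L\Big\ra^{-2}F_1(x_1)F_2(x_2)\Big\|_{\rm op}\ls\sum_{l=1,2}\sup_{a\in\R}\int_a^{a+L}F_l^2.
\end{equation}
Note also that $|q(P_2)|\ls\Lambda_2$. So for both kernels in \eqref{low}, the factor $r\Lambda_1^{i-1}\Lambda_2^{j-1}$, together with $q(P_2)$ when $j=0$, is $O(r/K)$.

\emph{The central window.} Its contribution to the operator norm is $\ls\frac rKB(\ell+r^{-2})\sim T$.

\emph{Windows of type (n).} Such a window contributes
$$\ls K^3T+K^{-3}+T\sum_{l}\int\Lambda_l^3\nu_l\,dx_l.$$
The first two terms sum to $O(T)$. It remains to show that $\sum_J\int\Lambda_l^3\nu_l\ls1$. We drop the index $l$.

Where $q^*>K^2$, we have $\Lambda\sim(q^*)^{1/2}$, and the intervals $I_J$ lie in $[-Cq^*,0]$ with bounded overlap. By \eqref{gc} on a disc of radius $\sim q^*$, the sum of $\nu$ over these windows is $O((q^*)^{1/2})$. This part is therefore bounded by $C\int(q^*)^2\ls1$.

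Where $q^*\le K^2$, we have $\nu\ls\sum(e^2+K^{-2}e'^2)$, the sum being over the normalized eigenfunctions $e$ with eigenvalue $\lambda\in I_J$. On an interval of length $c/K$ around such a point $x$, we have $\int|q-\lambda|\ls cK$. So $e$ differs there from its tangent line by $O(c^2\sup|e|)$, and hence $e'(x)^2\ls K^3\int_{|x'-x|\le1/K}e^2$. This part of $\int\Lambda^3\nu$ is thus at most $CK^3$ times the number of eigenvalues in $I_J$. The sum over $J$ is bounded by the Lieb--Thirring inequality $\sum|\lambda|^{3/2}\le\frac3{16}\int q^2$ for the negative eigenvalues \cite{LT}.

\emph{Windows of type (p) with $K\le1$.} Here $r\sim T^{-1/3}$ and $B\sim T^{1/3}/K$, and $W_l$ is the same for all windows of frequency $K$. Since $\frac d{d\lambda}\omega'(\sqrt\lambda)\sim1$, the numbers $d_J$ are $c\ell$-separated if $T>1$. If $T=1$, there are only $O(1)$ windows. In both cases, for fixed $K$,
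$$\sum_J\la d_J/\ell\ra^{-3}\ls\big\la(x_1-x_2)/(K^2T)\big\ra^{-2}.$$
By \eqref{win1} and \eqref{op}, the first terms in \eqref{split} contribute
$$\ls\frac rK\Big(B^{\frac12}K^2T+\frac{BKT^{1/2}}r+\frac B{r^2}\Big)\sim K^{\frac12}T^{\frac56}+K^{-1}T^{\frac56}+K^{-2}T^{\frac23}.$$
By \eqref{win2}, the second terms contribute $\ls\frac{K^2}r\cdot\frac rK(K^2T+r^{-2})\sim K^3T+KT^{2/3}$. Summing over $T^{-1/6}\ls K\le1$ gives $O(T)$. This proves \eqref{low}.

\emph{Windows of type (p) with $K>1$.} Here $r\sim K^{1/2}T^{-1/3}$, $\ell\sim K^{1/2}T^{2/3}$ and $B\sim T^{1/3}$. We apply \eqref{op} to each window separately. By \eqref{win1} and \eqref{win3}, the total for frequency $K$ is
$$\ls K^iB(\ell+r^{-2})+K^i\big(KT^{\frac12}r^{-1}+r^{-2}\big)\ls TK^{i+\frac12}.$$
This proves \eqref{high}, and with it the proposition.\qed

\section{A normal form for energy class solutions}\label{sec4}

We now transform a BBM solution into an approximate solution of the $H_\kappa$ flow.

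\begin{proposition}[Normal form]\label{prop:NF}
Let $u$ be a small solution of the BBM in \eqref{eqs}. There are small functions $\tilde q(t)$ and diffeomorphisms $Y_t$ of $\R$, smooth in $t$ and with $Y_t'-1$ Schwartz, such that
\begin{equation}\label{NF1}
\|\tilde q(t)-u(t)\|_{H^{-1}}+\|Y_t'-1\|_{H^1}+\|\pa_tY_t\|_{H^{-1}}\ls\ep^2,\qquad\|Y_t'-1\|_{H^3}\ls\delta.
\end{equation}
Moreover, $q(t)=\tilde q(t)\circ Y_t^{-1}$ satisfies $q_t=(4\kappa^2q+16\kappa^5\gamma_\kappa)'+F$, where
\begin{equation}\label{NF2}
\int_0^T\|F(t)\|_{H^{-3}}\,dt\ls\ep^4T\qquad\text{for all }T\ge1.
\end{equation}
\end{proposition}

\subsection{Multilinear estimates}
Let $\cM_n$ be the algebra of Fourier transforms of measures on $\R^n$ all of whose absolute moments are finite. For $\sigma\in\cM_n$, let $\cT_\sigma(u)$ be the $n$-linear Fourier multiplier with symbol $\sigma(\ep\xi_1,\dots,\ep\xi_n)$, applied to $(u,\dots,u)$. It is a superposition of products of translates of $u$, so $\|\cT_\sigma(u)\|_{H^1}\ls\|u\|_{H^1}^n$.

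\begin{lemma}\label{lem:multi}
Let $u$ be a small solution of the BBM and let $\sigma\in\cM_n$. The following hold on every time interval of length one.
\begin{enumerate}
\item If $n=2$ and $\sigma$ vanishes to second order at $0$, then $\|\cT_\sigma(u)\|_{L^2_tL^2_x}\ls\ep^2$.
\item If $n=3$ and $\sigma$ vanishes to third order at $0$, then $\|\cT_\sigma(u)\|_{L^2_tH^{-2}_x}\ls\ep^3$.
\item If $n\ge2$ and $\sigma(0)=0$, then $\|\cT_\sigma(u)\|_{L^\infty_tL^1_x}\ls\ep$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sd=\pa_x(1-\ep\pa_x)^{-1}$. The difference $\Delta=\sigma-\sigma|_{\xi_1=0}$ equals $i\xi_1\sigma_1$ with $\sigma_1\in\cM_n$, and hence $\Delta=\frac{i\xi_1}{1-i\xi_1}(\sigma_1-\Delta)$. We iterate this in all the variables. If $\sigma$ vanishes to order $j$ at $0$, we find that $\ep^{-j}\cT_\sigma(u)$ is a superposition, of bounded total mass, of products of translates of
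$$\sd^{j_1}u,\dots,\sd^{j_n}u,\qquad j_1+\dots+j_n=j.$$
This proves (3).

Let $S(t)$ be the linear BBM flow, whose phase is $s_\ep(\xi)=\xi^3/(1+\ep^2\xi^2)$. We claim that, on a unit time interval,
\begin{equation}\label{bil}
\|\sd S(t)a\cdot\sd S(t)b\|_{L^2_{t,x}}+\|\sd^2S(t)a\cdot S(t)b\|_{L^2_{t,x}}\ls\|a\|_{H^1}\|b\|_{H^1}.
\end{equation}
The kernel of $(1-\ep^2\pa_x^2)^{-1}S(t)$ is $O(|t|^{-1/3})$. By scaling, it suffices to check this for $\ep=1$. On $|\xi|\le10$ it follows from van der Corput's lemma, because $s_1''$ and $s_1'''$ have no common zero. The region $|\xi|\sim K\ge10$ contributes $\ls K^{-2}\min\{K,K^{3/2}|t|^{-1/2}\}\le K^{-2/3}|t|^{-1/3}$. The $TT^*$ argument now gives
\begin{equation}\label{Str}
\|\sd S(t)a\|_{L^6_tL^\infty_x}\ls\|a\|_{H^1},
\end{equation}
which bounds the first term in \eqref{bil}.

For the second term, decompose $a=\sum_{1\le K\le1/\ep}a_K$ dyadically. The first piece contains all frequencies $\ls1$, and its contribution is trivial. The last piece contains all frequencies $\gtrsim1/\ep$. We have $\|\sd a_K\|_{H^1}\ls K\|a_K\|_{H^1}$. By \eqref{Str} and Schur's test, the interactions of $a_K$ with $b_{>cK}$ contribute
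$$\ls\sum_KK\|a_K\|_{H^1}\|b_{>cK}\|_{L^2}\ls\|a\|_{H^1}\|b\|_{H^1}.$$
Since $s_\ep'(\xi)\sim\min\{\xi^2,\ep^{-2}\}$, the group velocities of $a_K$ and $b_{\le cK}$ differ by $\gtrsim K^2$ for small $c$. We use Plancherel's theorem in the variables $(\xi_1+\xi_2,s_\ep(\xi_1)+s_\ep(\xi_2))$; this change of variables has bounded multiplicity. It bounds the interaction by $CK^{-1}\|\sd^2a_K\|_{L^2}\|b\|_{L^2}\ls\|a_K\|_{H^1}\|b\|_{L^2}$. These terms are almost orthogonal in $K$, and \eqref{bil} follows.

For an interval starting at $t_0$, of length at most one, put
$$\mathcal X=\|u(t_0)\|_{H^1}+\|\pa_x(1-\ep^2\pa_x^2)^{-1}(u^2)\|_{L^1_tH^1_x}.$$
By Duhamel's formula and Minkowski's inequality, \eqref{bil} holds for any two translates of $u$, with $\mathcal X^2$ on the right. Hence (1) holds with bound $\ep^2\mathcal X^2$. Taking $\sigma=\xi^2/(1+\xi^2)$, where $\xi=\xi_1+\xi_2$, we get $\mathcal X\ls\delta+\mathcal X^2$. By continuity in the length of the interval, $\mathcal X\ls\delta$. This proves (1).

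For (2), the products $(\sd u\cdot\sd u)\,\sd u$ and $(\sd^2u\cdot u)\,\sd u$ are now bounded in $L^2_tL^1_x$. In $\sd^3u\cdot u\cdot u$, the first factor is the derivative of an average of translates of $\sd^2u$. By the Leibniz rule, this product is bounded in $L^2_t(L^1_x+\pa_xL^1_x)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:NF}}
Fix a real even $\mathfrak m\in C_c^\infty(\R)$ with $\mathfrak m(\xi)=1+\frac43\xi^2$ near $0$. Let $\mathfrak b\in\cM_2$ be a real, even, symmetric symbol supported where $|\xi_1+\xi_2|\ls1$. It is chosen below, independently of $\ep$. Define
\begin{gather*}
Y_t(x)=x-\frac43\ep^2\int_{-\infty}^x\cT_{\mathfrak m}(u),\qquad\tilde p=\cT_{\mathfrak m}(u)+\ep^2\cT_{\mathfrak b}(u),\\
q=\mathcal Q_\ep(\tilde p\circ Y_t^{-1}),\qquad\tilde q=q\circ Y_t.
\end{gather*}
Put $\mathsf j=Y_t'$ and $\mathsf h=1-2\ep^2\tilde p$. Both differ from $1$ by $O(\ep^2)$ in $H^1$ and by $O(\delta)$ in $H^3$. The equation for $u$ gives
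$$\pa_tY_t=-\tfrac43\ep^2\,\cT_{\mathfrak m}\big((1-\ep^2\pa_x^2)^{-1}(-u''+3u^2)\big).$$
By \eqref{Q}, $\tilde q-(1-\ep^2\pa_x^2)\cT_{\mathfrak m}(u)$ is $O(\ep^2\delta^2)$ in $H^1$. Hence $\tilde q$ is small and \eqref{NF1} holds.

By \eqref{Hk} and the chain rule, the error $\tilde F=F\circ Y_t$ is
\begin{equation}\label{Ft}
\tilde F=\tilde q_t-\mathsf j^{-1}\big(\pa_tY_t\cdot\tilde q'+\ep^{-2}(\tilde q-\tilde p)'\big).
\end{equation}
We eliminate time derivatives with
$$u_t=\ep^{-2}u'-\ep^{-2}\pa_x(1-\ep^2\pa_x^2)^{-1}(u-3\ep^2u^2).$$
The functions $\tilde p$, $\mathsf j-1$ and $\pa_tY_t$ have frequencies $O(1/\ep)$. So all their derivatives in $x$ and $t$ are again sums of multipliers with symbols in the classes $\cM_n$. Clearing denominators, we obtain a finite sum
$$\mathsf h^3\mathsf j^5\tilde F=\sum_{n\ge1}\ep^{2n-5}\cT_{\sigma_n}(u),$$
with symmetric $\sigma_n\in\cM_n$. By scaling, the $\sigma_n$ do not depend on $\ep$. By the symmetry $(t,x)\mapsto(-t,-x)$, they are odd. The two flows have the same linear part, so $\sigma_1=0$.

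We now choose $\mathfrak b$. Write $\xi=\xi_1+\xi_2$. If $\mathfrak b=0$, then $\sigma_2$ is the sum of $3i\xi\mathfrak m(\xi)$ and a function in $C_c^\infty(\R^2)$. Being odd and symmetric, it vanishes on $\xi=0$. So it equals $i\xi(3\mathfrak m(\xi)+\mathfrak s(\xi_1,\xi_2))$, where $\mathfrak s\in C_c^\infty(\R^2)$ is real, even and symmetric. A general $\mathfrak b$ adds to $\sigma_2$ the term
$$i(1+\xi^2)\big(s_1(\xi_1)+s_1(\xi_2)-s_1(\xi)\big)\mathfrak b=-i\xi\,\frac{\xi_1\xi_2(3+\xi^2-\xi_1\xi_2)}{(1+\xi_1^2)(1+\xi_2^2)}\,\mathfrak b.$$
We take
$$\mathfrak b=\frac{\mathfrak s(\xi_1,\xi_2)-\mathfrak s(\xi,0)}{\xi_1\xi_2}\cdot\frac{(1+\xi_1^2)(1+\xi_2^2)}{3+\xi^2-\xi_1\xi_2}.$$
The first numerator vanishes on both axes, and $\xi^2-\xi_1\xi_2\ge0$, so $\mathfrak b$ is smooth. It is supported where $|\xi|\ls1$. Moreover, $\mathfrak b-\mathfrak s(\xi,0)$ and all its derivatives are $O(\la\xi_1\ra^{-2})$, hence integrable. Thus $\mathfrak b\in\cM_2$. With this choice,
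$$\sigma_2=i\xi\big(3\mathfrak m(\xi)+\mathfrak s(\xi,0)\big)$$
is a smooth, compactly supported function of $\xi$ alone.

Give $u$ weight two and $\pa_x$ weight one. Appendix \ref{app} shows that, for $\ep=1$, the terms of weight at most seven in the Taylor expansion of $\tilde F$ add up to
\begin{equation}\label{seven}
(6\mathfrak b(0)-8)(u'u''-u^2u').
\end{equation}
The symmetrized symbol of $u'u''$ is a multiple of $\xi\xi_1\xi_2$, which is not a function of $\xi$ alone. Hence the coefficient in \eqref{seven} is zero. By oddness, $\sigma_2$ vanishes to fifth order at $0$, $\sigma_3$ to third order, and $\sigma_n$ to first order for $n\ge4$.

Write $\sigma_2=(i\xi)^3\sigma$. Then $\ep^{-1}\cT_{\sigma_2}(u)=\ep^2\pa_x^3\cT_\sigma(u)$, where $\sigma\in\cM_2$ vanishes to second order. By Lemma \ref{lem:multi}, $\mathsf h^3\mathsf j^5\tilde F$ is $O(\ep^4)$ in $L^2_tH^{-3}_x$ on each unit time interval. Multiplication by $\mathsf h^{-3}\mathsf j^{-5}$ and composition with $Y_t^{-1}$ are uniformly bounded on $H^{-3}$. This proves \eqref{NF2}.\qed

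\section{Proof of the main results (Theorems \ref{thm1} and \ref{thm2})}\label{sec5}

\subsection{The upper bound (Proof of Theorem \ref{thm1})}
We work under the reductions of Section \ref{sec2}, and by time reversal we take $t\ge0$. Put
$$T=\la t\ra,\qquad\tau=\ep^2T,\qquad\tau_0=T\|u(0)-w_0\|_{H^{-1}},\qquad N=\min\{\tau^{-\frac15},\tau_0^{-\frac14}\}.$$
We must show that $\|u(t)-w(t)\|_{L^2}\ls N^{-1}$, and we may assume $N\ge1$. Call a real Schwartz function $\varphi$ \emph{admissible} if $\|\varphi\|_{H^j}\ls N^{j+2}$ for $0\le j\le3$. Put
$$\cO(a,\varphi)=\int\rho[a]\,\varphi\,dx.$$

\begin{lemma}\label{lem:grad}
Let $a$ be small, let $\varphi$ be admissible, and let $0\le s\le T$. The $L^2$ gradient $f$ of the map $a\mapsto\cO(\Phi^\kappa_sa,\varphi)$ satisfies
\begin{equation}\label{grad}
\|f\|_{H^1}\ls TN^3,\qquad\|f\|_{H^3}\ls TN^{\frac92}.
\end{equation}
Moreover, if $\zeta'$ is Schwartz, then
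\begin{equation}\label{Lag}
\Big|\int\zeta\,\big(a'f+\rho[\Phi^\kappa_sa]\,\varphi'\big)dx\Big|\ls TN^{\frac72}\|\zeta'\|_{H^1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $b=\Phi^\kappa_sa$, and form $\gamma_1$ and $\rho$ with the potential $b$. The gradient of $\cO(\cdot,\varphi)$ at $b$ is $\phi=-d\gamma_1[\varphi/(2\gamma_1^2)]$. By Lemma \ref{lem:lin}, $f$ is the value at time $0$ of the adjoint solution that equals $\phi$ at time $s$. By the same lemma,
$$f_1=\int_{-\infty}^x\cD_{-1}f\qquad\text{and}\qquad\phi_1=\int_{-\infty}^x\cD_{-1}\phi$$
are the values of another adjoint solution at times $0$ and $s$. By \eqref{dg}, $\phi_1'=\varphi'/\gamma_1=2(1+\rho)\varphi'$. Together with \eqref{rho}, this gives
$$\|\phi\|_{H^2}\ls N^2,\qquad\|\phi\|_{H^3}+\|\phi_1\|_{L^\infty}\ls N^3,\qquad\|\phi_1'\|_{H^j}\ls N^{j+3}\quad(0\le j\le2).$$
At time $s$ we have the decompositions
\begin{align*}
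\phi_1'=\cD_{-1}\phi&=(-\phi''+2b\phi+4\phi)'+2b\phi',\\
\cD_{-N^2}\phi_1&=(-\phi_1''+2b\phi_1)'+2b\phi_1'+4N^2\cD_{-1}\phi.
\end{align*}
The quantity $\|V\|_{L^2}+\|V_1\|_{L^2}+\|V_2\|_{L^2}$ is $O(N^3)$ for the first and $O(N^5)$ for the second. Proposition \ref{prop:lin}, with $\vk=1$ and $\vk=N$ respectively, yields
$$\|f\|_{H^1}\ls TN^3,\qquad\|f_1-\phi_1\|_{H^i}\ls TN^{i+\frac72}\quad(i=0,1).$$
Since $f'''=4(a+1)f'+2a'f-f_1'$, we obtain \eqref{grad}. The same identity gives
$$2(a'f+\rho\varphi')=\big(-f''+4(a+1)f-2\varphi-(f_1-\phi_1)\big)'.$$
The function being differentiated is Schwartz, and its $H^{-1}$ norm is $O(TN^{7/2})$. Integration by parts proves \eqref{Lag}.
\end{proof}

We draw two consequences for small $a,b$ and $0\le s\le T$. First, integrating \eqref{grad} along a segment gives
\begin{equation}\label{Lip}
|\cO(\Phi^\kappa_sa,\varphi)-\cO(\Phi^\kappa_sb,\varphi)|\ls TN^3\|a-b\|_{H^{-1}}.
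\end{equation}
Second, if $Y$ is one of the diffeomorphisms of Proposition \ref{prop:NF}, then
\begin{equation}\label{diffeo}
\big|\cO\big(\Phi^\kappa_s(a\circ Y^{-1}),\varphi\circ Y^{-1}\big)-\cO(\Phi^\kappa_sa,\varphi)\big|\ls\tau N^{\frac72}.
\end{equation}
To see this, let $Y^\theta=\mathrm{id}+\theta(Y-\mathrm{id})$ for $0\le\theta\le1$. Let $a^\theta$, $\varphi^\theta$ and $\zeta$ be the compositions of $a$, $\varphi$ and $Y-\mathrm{id}$ with $(Y^\theta)^{-1}$. By \eqref{NF1}, $a^\theta$ is small, $\varphi^\theta$ is admissible, and $\|\zeta'\|_{H^1}\ls\ep^2$. Moreover, $\pa_\theta a^\theta=-\zeta(a^\theta)'$ and $\pa_\theta\varphi^\theta=-\zeta(\varphi^\theta)'$. So \eqref{Lag} bounds $\pa_\theta\cO(\Phi^\kappa_sa^\theta,\varphi^\theta)$ by $C\tau N^{7/2}$.

Now let $\varphi$ be a real Schwartz function with frequencies in $[-N,N]$ and $\|\varphi\|_{H^{-2}}\le1$. Let $q$, $Y_s$ and $F$ be given by Proposition \ref{prop:NF}. Then $\varphi$ and $\varphi_s=\varphi\circ Y_s^{-1}$ are admissible. We write
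\begin{align*}
\cO(u(t),\varphi)-\cO(\Phi^\kappa_tw_0,\varphi)
&=\big(\cO(u(t),\varphi)-\cO(q(t),\varphi_t)\big)+\big(\cO(q(t),\varphi_t)-\cO(q(t),\varphi_0)\big)\\
&\quad+\big(\cO(q(t),\varphi_0)-\cO(\Phi^\kappa_tq(0),\varphi_0)\big)\\
&\quad+\big(\cO(\Phi^\kappa_tq(0),\varphi_0)-\cO(\Phi^\kappa_tw_0,\varphi)\big)\\
&=:\textup{(I)}+\textup{(II)}+\textup{(III)}+\textup{(IV)}.
\end{align*}
By \eqref{Lip} and \eqref{diffeo}, with $s=0$ and $s=t$, and by \eqref{NF1},
$$|\textup{(I)}|+|\textup{(IV)}|\ls\tau N^{\frac72}+\tau_0N^3.$$
Differentiating $\varphi_s$ in $s$, changing variables and using \eqref{NF1}, we get
$$|\textup{(II)}|=\Big|\int_0^t\!\!\int\big(\rho[q(t)]\circ Y_s\big)\,\varphi'\,\pa_sY_s\,dx\,ds\Big|\ls\ep^2T\|\varphi\|_{H^2}\ls\tau N^4.$$
The derivative of $s\mapsto\cO(\Phi^\kappa_{t-s}q(s),\varphi_0)$ is the pairing of $F(s)$ with a gradient of the kind considered in Lemma \ref{lem:grad}. By \eqref{grad} and \eqref{NF2},
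$$|\textup{(III)}|\ls TN^{\frac92}\int_0^t\|F(s)\|_{H^{-3}}ds\ls\tau^2N^{\frac92}.$$
Since $\tau\le N^{-5}$ and $\tau_0\le N^{-4}$, all four terms are $O(N^{-1})$.

By duality, the part of $\rho[u(t)]-\rho[\Phi^\kappa_tw_0]$ with frequencies in $[-N,N]$ is $O(N^{-1})$ in $H^2$. The remaining part is also $O(N^{-1})$ in $H^2$, because $\rho$ is bounded in $H^3$. By \eqref{rho},
$$\|u(t)-\Phi^\kappa_tw_0\|_{L^2}\ls N^{-1}.$$
Finally, Lemma \ref{lem:comm} gives $\|\Phi^\kappa_tw_0-w(t)\|_{L^2}\ls\tau^{1/5}\le N^{-1}$.\qed

\subsection{The lower bound (Proof of Theorem \ref{thm2})}
We return to \eqref{BBM} and \eqref{KdV}, with $\ep$ and $t$ fixed. Let $\xi_0=(\ep^2t)^{-1/5}$, so that $1\le\xi_0\le\ep^{-1}$. Take a real $\chi$ with $\hat\chi\in C_c^\infty$ and $\|\chi\|_{L^2}=1$, and put
$$w_0=R\la\xi_0\ra^{-s}L^{-\frac12}\chi(x/L)\cos(\xi_0x).$$
As $L\to\infty$, we have $\|w_0\|_{H^s}\to R/\sqrt2$ and $\|\xi\hat w_0\|_{L^1}\to0$.

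Let $v$ be the solution of the linear BBM with this datum, and let $e=u_\ep-v$. Then $\|v'\|_{L^\infty_{t,x}}\to0$, and
$$\frac12\frac d{dt}\int e^2+\ep^2e'^2=-\int v'e^2+2vv'e.$$
By Gronwall's inequality, $\|e(t)\|_{L^2}\to0$ as $L\to\infty$. The same argument applies to the KdV. Only the two linear flows remain to be compared, and therefore
$$\lim_{L\to\infty}\|u_\ep(t)-w(t)\|_{L^2}=\frac R{\sqrt2}\la\xi_0\ra^{-s}|e^{i\vartheta}-1|,\qquad\vartheta=t\big(\xi_0^3-s_\ep(\xi_0)\big)=\frac1{1+\ep^2\xi_0^2}.$$
Since $\frac12\le\vartheta\le1$, the theorem follows by taking $L$ large.\qed

\appendix
\section{The terms of weight seven}\label{app}

We verify \eqref{seven}. Let $\ep=1$, and let dots denote terms of higher weight. Formula \eqref{Q} reads
$$q=p-p''+3p^2+8p^3-2pp''-p'^2+\cdots.$$
Solving for $p$, we find that the vector field in \eqref{Hk} is $(q-p)'=\mathsf K_3(q)+\mathsf K_5(q)+\cdots$, where
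$$\mathsf K_3(q)=-q'''+6qq',\qquad\mathsf K_5(q)=-q^{(5)}+10qq'''+20q'q''-30q^2q'.$$
The BBM reads $u_t=\mathsf K_3(u)+\mathsf K_3(u)''+\cdots$. With $a=3+\mathfrak b(0)$, the transformation of Section \ref{sec4} satisfies
$$\tilde q=u-\tfrac73u''+au^2+\cdots,\qquad\mathsf j^{-1}=1+\tfrac43u+\cdots,\qquad\pa_tY_t=\tfrac43(u''-3u^2)+\cdots.$$
In \eqref{Ft}, the vector field $\mathsf K_3+\mathsf K_5$ is evaluated at $\tilde q$ with $\pa_x$ replaced by $\mathsf j^{-1}\pa_x$. The terms of weight five cancel. The terms of weight seven are as follows:
\begin{align*}
&-4uu'''-2u'u''+30u^2u'&&\text{from }\mathsf K_3''-\mathsf K_5,\\
&-28u'u''&&\text{from }-\tfrac73u'',\\
&6a(u'u''-u^2u')&&\text{from }au^2,\\
&4(uu'''+u'u''-u^2u')&&\text{from }\mathsf j^{-1}\text{ and }\pa_tY_t.
\end{align*}
Their sum is $(6a-26)(u'u''-u^2u')$, which is \eqref{seven}.

\end{document}
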